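\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\del}{Delete}
\DeclareMathOperator{\dels}{DeleteSave}
\DeclareMathOperator{\nwd}{wd}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Minimum weak degeneracy of regular graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang disproved a conjecture of Bernshteyn and Lee by showing that the least
weak degeneracy of a $d$-regular graph is $\lfloor d/2\rfloor+1$. We give a
short, self-contained proof. One construction covers all $d\ge 3$: a blow-up
of a path, made regular by adding an independent set.
\end{abstract}

\maketitle

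\section{Introduction}\label{sec1}

Throughout, a graph $G$ is finite and simple, with nonempty vertex set $V(G)$
and edge set $E(G)$. It is $d$-regular if every vertex has exactly $d$
neighbors. A set of vertices is independent if it spans no edge.

When a graph is colored greedily from lists, coloring a vertex $u$ may cost
each of its neighbors one color. However, if $u$ has more colors left than a
neighbor $w$, then $u$ can take a color that costs $w$ nothing. Bernshteyn and
Lee \cite{BL} defined \textbf{weak degeneracy} to measure what this observation
gains. In their definition each vertex $v$ carries a nonnegative integer
$f(v)$, which we call its \textbf{value}, and the vertices are removed one at a
time by two operations.

\begin{definition}[Delete Operation]
Applying $\del$ to a vertex $u$ removes $u$ and lowers the value of each
remaining neighbor of $u$ by $1$. This is \textbf{legal} if no value becomes
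negative.
\end{definition}

\begin{definition}[DeleteSave Operation]
Applying $\dels$ to a vertex $u$ and a remaining neighbor $w$ removes $u$ and
lowers the value of each remaining neighbor of $u$ other than $w$ by $1$. We
say that $u$ \textbf{saves} $w$. This is \textbf{legal} if the current values
satisfy $f(u)>f(w)$ and no value becomes negative.
\end{definition}

The weak degeneracy $\nwd(G)$ is the least $k$ for which some sequence of legal
operations removes all of $V(G)$ when every vertex starts with value $k$.
Allowing only $\del$ gives the ordinary degeneracy, which equals $d$ for every
$d$-regular graph. The following two facts explain the problem; our proofs use
neither.

\begin{prop}[\cite{BL}]\label{prop1}
The chromatic, list-chromatic, DP-chromatic and DP-paint numbers of a graph $G$
are all at most $\nwd(G)+1$.
\end{prop}

\begin{prop}[\cite{BL}]\label{prop2}
The weak degeneracy of a $d$-regular graph of order $n\ge 2$ is at least
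$d-\sqrt{2n}$.
\end{prop}

Proposition~\ref{prop2} led Bernshteyn and Lee to conjecture a lower bound of
$d-O(\sqrt d)$, whatever the order \cite[Conjecture~1.10]{BL}. Yang \cite{Yang}
refuted this and found the exact minimum.

\begin{theorem}[\cite{Yang}]\label{thm1}
For each $d\ge 1$, some $d$-regular graph $G$ has
$\nwd(G)=\lfloor d/2\rfloor+1$.
\end{theorem}

\begin{theorem}[\cite{Yang}]\label{thm2}
If $G$ is $d$-regular with $d\ge 1$, then $\nwd(G)\ge\lfloor d/2\rfloor+1$.
\end{theorem}

We give short proofs of both theorems. The only earlier proofs we know are
Yang's. For odd $d$, Yang's graph is built from three linked powers of paths.
The degrees near their ends are repaired with pendant vertices, which are then
joined back to one of the paths and protected by saves during the removal. Even
$d$ requires a second construction, applied to copies of the first.

We keep Yang's idea that a long path-like graph can supply enough saves to
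protect a few vertices that are removed last. The simplification is to make the
saving vertices an independent set and to remove them first, while they still
have their full value. What remains is a blow-up of a path, which is deleted
from one end to the other. The same independent set supplies all the missing
degrees, so neither the repair step nor the second construction is needed.

\section{The lower bound}\label{sec2}

The argument below is Yang's count \cite[Section~2]{Yang}, taken over edges
instead of over the steps of the removal. The two observations about when a
vertex cannot save are from there. Charging each edge to one of its ends
amounts to orienting the graph, and Zhou, Zhu and Zhu \cite{ZZZ} have studied
variants of degeneracy through orientations.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $n=|V(G)|$ and $k=\nwd(G)$, and fix a legal removal of all vertices
starting from the constant value $k$. For an edge $uv$ with $u$ removed before
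$v$, charge the edge to $u$ if $u$ saves $v$, and to $v$ otherwise.

Suppose a vertex has value $a$ when it is removed. It is charged for exactly
$k-a$ edges to earlier vertices, one for each drop in its value. It is charged
for at most one edge to a later vertex, and for none if $a=0$, since a vertex
of value $0$ cannot save. So each vertex is charged at most $k$ times. The
first vertex is not charged at all: it has no earlier neighbor, and it cannot
save while all values are equal. Hence
\begin{equation*}
  0<dn/2=|E(G)|\le k(n-1).
\end{equation*}
Thus $k>d/2$, that is, $k\ge\lfloor d/2\rfloor+1$.
\end{proof}

\section{Regular graphs attaining the bound}\label{sec3}

Let $d\ge 3$ and put
\begin{equation*}
  k=\lfloor d/2\rfloor+1,\qquad s=d-k,\qquad c=k-s,\qquad m=k(d-2)/c.
\end{equation*}
Here $k\ge 2$ and $s\ge 1$, while $c=1$ for odd $d$ and $c=2$ for even $d$.
So $m$ is an integer and $m\ge d-2$.

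Write the list $1,2,\dots,m$ out $c$ times in a row, and cut the result into
$k$ consecutive blocks $I_1,\dots,I_k$ of length $d-2$. No block repeats a
number, as $m\ge d-2$. Hence each $I_r$ is a set of size $d-2$, and each of
$1,\dots,m$ lies in exactly $c$ of these sets.

The vertex set of our graph $G$ consists of $m+2$ \textbf{layers} of size $s$,
\begin{equation*}
  L_i=\{x_{i,1},\dots,x_{i,s}\}\qquad(0\le i\le m+1),
\end{equation*}
and of \textbf{hubs} $h_{r,j}$ for $1\le r\le k$ and $1\le j\le s$. There are
two kinds of edges (see Figure~\ref{fig1}):
\begin{itemize}
\item every vertex of $L_i$ is joined to every vertex of $L_{i+1}$, for
      $0\le i\le m$;
\item the hub $h_{r,j}$ is joined to $x_{i,j}$ for each
      $i\in I_r\cup\{0,m+1\}$.
\end{itemize}
A hub has degree $(d-2)+2=d$. A vertex of $L_0$ or $L_{m+1}$ has degree
$s+k=d$. Every other vertex has degree $2s+c=s+k=d$. So $G$ is $d$-regular.

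\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \i in {0,...,9}{
  \draw (\i,0.4)--(\i+1,0.4);
  \draw (\i,-0.4)--(\i+1,-0.4);
  \draw (\i,0.4)--(\i+1,-0.4);
  \draw (\i,-0.4)--(\i+1,0.4);
}
\foreach \a/\b/\e/\j in {0.4/1.9/2.25/1, -0.4/-1.9/-2.25/2}{
  \draw[gray] (2,\b)--(10,\a);
  \draw[thick,dashed] (5,\b)--(10,\a);
  \draw[thick,dashed] (8,\b)--(10,\a);
  \foreach \p/\r in {2/1,5/2,8/3}{
    \draw[gray] (\p,\b)--(0,\a);
    \draw[gray] (\p,\b)--(\p-1,\a);
    \draw[gray] (\p,\b)--(\p,\a);
    \draw[gray] (\p,\b)--(\p+1,\a);
    \draw[fill=white] (\p,\b) circle (3pt);
    \node at (\p,\e) {$h_{\r,\j}$};
  }
  \foreach \i in {0,...,10}{\fill (\i,\a) circle (2.2pt);}
}
\node at (-0.6,0) {$L_0$};
\node at (10.7,0) {$L_{10}$};
\end{tikzpicture}
\caption{The graph $G$ for $d=5$, where $k=3$, $s=2$ and $m=9$. The saves take
place along the dashed edges.}
\label{fig1}
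\end{figure}

\begin{lemma}\label{lm1}
The graph $G$ satisfies $\nwd(G)\le k$.
\end{lemma}

\begin{proof}
Give every vertex the value $k$. For each $j$ in turn, remove $h_{1,j}$ by
$\del$, and then remove $h_{2,j},\dots,h_{k,j}$ by $\dels$, each saving
$x_{m+1,j}$. The hubs are independent, so at each save the hub has value $k$,
while $x_{m+1,j}$ has value $k-1$. Once all hubs are gone, the values are
\begin{equation*}
  0\ \text{ on } L_0,\qquad
  k-c=s\ \text{ on } L_1,\dots,L_m,\qquad
  k-1\ge s\ \text{ on } L_{m+1}.
\end{equation*}
Now remove the layers in the order $L_0,L_1,\dots,L_{m+1}$, using $\del$. A
vertex of $L_0$ loses nothing more, and every other vertex loses exactly $s$,
one for each vertex of the preceding layer. No value ever becomes negative, so
all the operations are legal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Theorem~\ref{thm2}, it is enough to find a $d$-regular graph of weak
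degeneracy at most $\lfloor d/2\rfloor+1$. For $d\ge 3$, Lemma~\ref{lm1}
provides one. For $d\in\{1,2\}$ we have $\lfloor d/2\rfloor+1=d$, and the
complete graph $K_{d+1}$ can be removed from the constant value $d$ by $\del$
alone.
\end{proof}

\end{document}
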